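\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ml}{\mathrm{l}}
\newcommand{\mr}{\mathrm{r}}
\newcommand{\mc}{\mathrm{c}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dev}{\partial}

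\begin{document}

\title{Necessary and Sufficient Conditions for Nonabelian Hamiltonian Difference Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the nonabelian difference operators, local or nonlocal, whose bracket makes the local functionals a Lie algebra. Casati and Wang identified Poisson operators with double multiplicative Poisson vertex algebras, which gives a sufficient condition. We prove that an arbitrary formal operator that defines a bracket of local functionals is Hamiltonian if and only if its symmetric part and its Schouten torsion vanish modulo the gauge element. For local operators this gives the converse of the result of Casati and Wang, with no assumption of skewsymmetry. We then show that the Hamiltonian structures defined by rational operators correspond bijectively to a class of bivectors on a finitely generated free group algebra. For weakly nonlocal Hamiltonian operators we find the torsion in closed form, and show that it vanishes only in the local case. As an application, the structure of the nonabelian Volterra chain turns out to be quasi-Poisson, while those of the Kaup, Ablowitz--Ladik and Chen--Lee--Liu lattices are Hamiltonian without being quasi-Poisson.
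\end{abstract}

\tableofcontents

\section{Introduction}

The Hamiltonian formalism for evolution equations on associative algebras was developed in \cite{Kup00,MS00,OS98}, and it has an algebraic counterpart in double Poisson algebras and vertex algebras \cite{DSKV15,VdB08}. For differential-difference equations, Casati and Wang \cite{CW22} proved that double multiplicative Poisson vertex algebras (PVAs) correspond bijectively to \emph{Poisson} operators, the skewsymmetric operators with zero Schouten torsion. These algebras were introduced independently by Fairon and Valeri \cite{FV23}, and Li \cite{Li26} has extended the theory to several shifts and derivations. A Poisson operator is \emph{Hamiltonian}: it defines a Lie bracket on local functionals. The converse was stated without proof in \cite{CW21}, by analogy with the commutative case. It is false for nonabelian ODEs, and only sufficiency is claimed in \cite{CW22}. That paper leaves open whether a difference operator can be Hamiltonian without being Poisson, and it asks for Hamiltonian operators that are not skewsymmetric or not quasi-Poisson \cite[Sections 5.2 and 7]{CW22}. Here we answer these questions for difference operators by giving necessary and sufficient conditions.

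In Section \ref{sec:setting} we fix the setting. An operator is any matrix of bilateral series in the shift, and we do not assume it to be skewsymmetric.

In Section \ref{sec:main} we prove the general criterion, Theorem \ref{thm:main}. An operator that defines a bracket of local functionals is Hamiltonian if and only if its symmetric part and its torsion vanish modulo the gauge element $E=\sum_{i,n}[u^i_n,\theta_{i,n}]$. Sufficiency is the mechanism behind Van den Bergh's quasi-Poisson brackets \cite{VdB08}, so the content of the theorem is necessity. It implies that a local operator is Hamiltonian if and only if it defines a double multiplicative PVA (Theorem \ref{thm:local}).

In Section \ref{sec:rational} we turn the criterion into a finite one for all rational operators. We show that their brackets can be written with the single nonlocal variable $\rho=(\cS-1)^{-1}\sum_i[u^i,\theta_i]$. We then obtain a one-to-one correspondence between these Hamiltonian structures and the bivectors in $\theta$ and $\rho$ whose torsion is a total difference (Theorem \ref{thm:rational}).

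In Section \ref{sec:weak} we consider skewsymmetric weakly nonlocal operators, a class that contains all the nonlocal Hamiltonian operators of \cite{CW22}. Such an operator is Hamiltonian if and only if its tail couples $E$ to a single further element $W$ and its torsion is
\[
\tfrac14\tr(EW^2)+\kappa\tr E^3,\qquad \kappa\in\R
\]
(Theorem \ref{thm:weak}). It is Poisson only if it is local, and quasi-Poisson only if $W$ is proportional to $E$.

Finally, in Section \ref{sec:examples} we compute this torsion for several integrable lattices. The two longer arguments are given in the Appendices.

\section{Formal difference operators and their bivectors}\label{sec:setting}

We follow the notation of \cite{CW22}. Let $X$ be the set of \emph{letters} $u^i_n$, with $1\le i\le\ell$ and $n\in\Z$. We call $n$ the \emph{site} of $u^i_n$. The algebra $\cA$ of difference Laurent polynomials is the real group algebra of the free group on $X$, with the shift $\cS u^i_n=u^i_{n+1}$. The spaces of \emph{densities} and of \emph{local functionals} are
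\[
\cC=\cA/[\cA,\cA],\qquad \cF=\cC/(\cS-1)\cC,
\]
with projections $\tr$ and $\int$. The cyclic derivative $\dev_xf\in\cA$ of a density is defined by $D(f)=\sum_{x\in X}\tr(D(x)\,\dev_xf)$ for every derivation $D$. On each cyclic word the following sum telescopes, so that
\begin{equation}\label{eq:gauge}
\sum_{x\in X}[x,\dev_xf]=0 .
\end{equation}
We write $\cE=\cA\otimes\cA^{\mathrm{op}}$ for the algebra spanned by the multiplication operators $\ml_a\mr_b\colon h\mapsto ahb$, and we put $\mc_a=\ml_a-\mr_a$ and $(\ml_a\mr_b)^\dagger=\ml_b\mr_a$.

\begin{definition}
A \emph{formal difference operator} is a series $H=\sum_{p\in\Z}H_p\cS^p$ whose coefficients are $\ell\times\ell$ matrices over $\cE$. It is \emph{local} if the sum is finite. Its \emph{kernel} is
\[
H_{xy}=\cS^m(H^{ij}_{n-m})\in\cE,\qquad x=u^i_m,\quad y=u^j_n,
\]
and its adjoint has the kernel $H^\dagger_{xy}=(H_{yx})^\dagger$.
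\end{definition}

In formulae for kernels, $m$ and $n$ always denote the sites of $x$ and $y$. Every operator defines a bracket of densities that commutes with $\cS$:
\begin{equation}\label{eq:dbr}
\langle f,g\rangle=\sum_{x,y}\tr\big(\dev_xf\;H_{xy}(\dev_yg)\big).
\end{equation}
Two operators are \emph{equivalent} if they define the same bracket \eqref{eq:dbr}.

\begin{definition}
An operator $H$ is \emph{admissible} if, for all $f,g\in\cC$, only finitely many of the densities $\langle f,\cS^pg\rangle$ are nonzero. It is \emph{Hamiltonian} if it is admissible and
\begin{equation}\label{eq:fbr}
\{\smallint f,\smallint g\}=\int\sum_{p\in\Z}\langle f,\cS^pg\rangle
\end{equation}
is a Lie bracket on $\cF$.
\end{definition}

For local $H$, formula \eqref{eq:fbr} is the usual bracket $\int\tr(\delta F\,H\,\delta G)$. In general, $\sum_p\lambda^p\langle f,\cS^pg\rangle$ is the trace of the product of the two factors of the double $\lambda$ bracket of $g$ and $f$. Admissibility is therefore what one needs in order to set $\lambda=1$, as in \cite[Section 3.3]{CW22}, and obtain a local density.

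We now adjoin to $\cA$ free odd variables $\theta_x=\theta_{i,n}$, obtaining the algebra $\hat\cA$. From now on traces and commutators are graded. A \emph{lattice $r$-vector} is a formal linear combination of cyclic words of degree $r$, with finitely many words for each choice of the $r$ odd variables. All infinite sums below are understood in this sense. For $r\ge1$ the shift permutes these words freely, up to sign. Hence $\int\tr\omega\mapsto\sum_n\cS^n\tr\omega$ embeds the functional $r$-vectors of \cite{CW22} into the lattice ones.

The \emph{polarisation} of an $r$-vector $\Omega$ is obtained by replacing the odd variables $\theta_{x_1},\dots,\theta_{x_r}$ of each word, in their order, by even variables $\xi^{\pi(1)}_{x_1},\dots,\xi^{\pi(r)}_{x_r}$, and summing over all permutations $\pi$ with their signs. Setting $\xi^k_x=\dev_xf_k$ gives the density $\Omega(f_1,\dots,f_r)$.

The bivector of $H$ and its \emph{torsion} are
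\[
P=\frac12\sum_{x,y}\tr\big(\theta_xH_{xy}(\theta_y)\big),\qquad
T(P)=\sum_x\tr(\dev_{\theta_x}P\;\dev_xP),
\]
where the derivatives are defined by $\delta P=\sum_x\tr(\delta x\,\dev_xP+\delta\theta_x\,\dev_{\theta_x}P)$. The torsion is a lattice trivector, because each $H_{yz}$ involves finitely many letters. For skewsymmetric $H$ it is the expression $\mathbf{pr}_{H\Theta}P$ of \cite{CW22}, a nonzero multiple of $[P,P]$.

We have $P(f,g)=\frac12(\langle f,g\rangle-\langle g,f\rangle)$. If \eqref{eq:dbr} is skewsymmetric, the second derivatives cancel in its Jacobiator, and one obtains the standard identity \cite{CW22,VdB08}
\begin{equation}\label{eq:jac}
\langle\langle f,g\rangle,h\rangle+\langle\langle g,h\rangle,f\rangle+\langle\langle h,f\rangle,g\rangle=T(P)(f,g,h).
\end{equation}

\begin{definition}
An operator is \emph{Poisson} if $H^\dagger=-H$ and $T(P)=0$.
\end{definition}

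For local operators this is the definition of \cite{CW22}. For nonlocal ones it is the double Jacobi identity for bilateral series, which must be distinguished from the identity for rational symbols; both notions are studied in \cite{FV23}.

Lastly, the \emph{gauge element} is
\[
E=\sum_ne_n,\qquad e_n=\sum_i[u^i_n,\theta_{i,n}].
\]
We omit the site index when it is zero. By \eqref{eq:gauge}, every polyvector of the form $\tr(EY)$ vanishes on densities.

\section{Hamiltonian operators and the gauge element}\label{sec:main}

Two quotients separate the double Jacobi identity from the Jacobi identity on $\cF$: the integral and the trace. We show that the first loses no information and that the second loses exactly the multiples of $E$.

\subsection{From local functionals to densities}

In the commutative theory one can localise an identity by using functionals that depend explicitly on the space variable; see \cite[Remark 4.4]{DSK12}. There are no such functionals in $\cF$, so we build a cut-off function from the fields themselves.

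\begin{lemma}\label{lem:cutoff}
Let $\Phi\colon\cC^r\to\cC$ be a multilinear map that commutes with $\cS$. Assume that
\begin{itemize}
\item[(a)] for all $f_1,\dots,f_r$, only finitely many of the $\Phi(f_1,\cS^{p_2}f_2,\dots,\cS^{p_r}f_r)$ are nonzero;
\item[(b)] if $\fm\subset\cA$ is a two-sided ideal and some $f_k$ lies in $\tr\fm^2$, then $\Phi(f_1,\dots,f_r)\in\tr\fm$.
\end{itemize}
If $\int\sum_{p_2,\dots,p_r}\Phi(f_1,\cS^{p_2}f_2,\dots,\cS^{p_r}f_r)=0$ for all $f_1,\dots,f_r$, then $\Phi=0$.
\end{lemma}

Since $\dev_x(\tr\fm^2)\subset\fm$, condition (b) holds for every map obtained by inserting cyclic derivatives into multilinear cyclic words.

\begin{proof}
Let $f_k=\tr a_k$, and choose $K\ge1$ such that $\Phi(f_1,\dots,f_r)$ involves only sites in $[-K,K]$. Put
\[
\phi=(u^1_{10K}-1)(u^1_{30K}-1),\qquad \chi=3\phi^2-2\phi^3,\qquad g_k=\tr(\chi a_k).
\]
By (a) there is $R\ge100K$ such that $\Phi(g_1,\cS^{p_2}g_2,\dots,\cS^{p_r}g_r)=0$ unless all $|p_k|<R$.

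Define an endomorphism $\pi$ of $\cA$ by $\pi\cS^R=\pi$ and by the following rule on the sites $-K\le n<R-K$. The letters with sites in $[-K,K]$ are fixed, $u^1_{10K}$ and $u^1_{30K}$ go to $2$, and all other letters go to $1$. The only pair in $[-K,K]\cup\{10K,30K\}$ with difference $20K$ modulo $R$ is $(10K,30K)$. Hence $\pi(\phi)=1$, while $\pi(\cS^n\phi)=0$ if $R\nmid n$. With $\fm=\ker\pi$ we obtain
\[
1-\chi=(1-\phi)^2(1+2\phi)\in\fm^2,\qquad \cS^n\chi\in\fm^2\quad\text{if }R\nmid n .
\]
The map $\sum_{n=0}^{R-1}\pi\cS^n$ annihilates $(\cS-1)\cC$, so the hypothesis gives
\[
\sum_{n=0}^{R-1}\ \sum_{|p_k|<R}\pi\,\Phi(\cS^ng_1,\cS^{n+p_2}g_2,\dots,\cS^{n+p_r}g_r)=0 .
\]
By (b), only the term with $n=p_2=\dots=p_r=0$ survives. Again by (b), it equals $\pi\Phi(f_1,\dots,f_r)=\Phi(f_1,\dots,f_r)$.
\end{proof}

\subsection{Forms that vanish on densities}

In this subsection the alphabet $X$ is arbitrary. Let $r\ge2$, and let $I_1,\dots,I_r$ be subsets of $X$. We consider cyclic words in the letters, their inverses and the even variables $\xi^k_x$, $x\in I_k$, which contain exactly one variable $\xi^k_{x_k}$ for each $k$. The \emph{type} of such a word is $(x_1,\dots,x_r)$. A \emph{form} is a formal linear combination of these words, with finitely many of each type.

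A \emph{gauge form} is a sum $\omega_1+\dots+\omega_r$ of forms such that the variables $\xi^k$ enter $\omega_k$ only through $E^k=\sum_{x\in I_k}[x,\xi^k_x]$. By \eqref{eq:gauge}, a gauge form vanishes on $f_1,\dots,f_r$ if each $f_k$ involves only letters of $I_k$. For instance, $\sum\tr(\xi^1_xG_{xy}(\xi^2_y))$ is a gauge form precisely when
\begin{equation}\label{eq:split}
G_{xy}=\mc_xA_y+B_x\mc_y\qquad\text{for some }A_y,B_x\in\cE .
\end{equation}
The \emph{height} of a reduced word is the largest $|j|$ such that $x^j$ is a subword for some letter $x$.

\begin{lemma}\label{lem:kernel}
Let $t_k\in I_k$, $k=1,\dots,r$, be distinct letters. Suppose that, for every $M\ge1$, the form $\omega$ vanishes whenever each $f_k$ is one of the densities
\begin{equation}\label{eq:test}
\tr t_k^{M+1},\qquad \tr\big(x\,t_k^M\,x^{-1}\,t_k^{2M}\big),\quad x\in I_k\setminus\{t_k\}.
\end{equation}
Then $\omega$ is a gauge form. If all the words of $\omega$ have height at most $d$, it is enough to assume this for one value of $M$, which depends only on $r$ and $d$.
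\end{lemma}

The proof is in Appendix \ref{app:kernel}. The lemma is a multilinear relative of the principle that a derivation of a free algebra which annihilates all traces is inner; compare \cite{AKKN18}.

Replacing each $\xi^k_x$ by $\theta_x$, with the sign of the order in which the indices $k$ appear, sends the polarisation of $\Omega$ to $r!\,\Omega$. Therefore, when all $I_k=X$, an $r$-vector whose polarisation is a gauge form equals $\tr(EY)$ for some $Y$.

\subsection{The Jacobi identity revisited}

\begin{theorem}\label{thm:main}
Let $H$ be any formal difference operator, with bivector $P$. The following are equivalent:
\begin{itemize}
\item[(i)] the bracket \eqref{eq:dbr} is a Lie bracket on $\cC$;
\item[(ii)] the kernel of $H+H^\dagger$ has the form \eqref{eq:split}, and $T(P)=\tr(EY)$ for some formal sum $Y$ of words of degree two.
\end{itemize}
If $H$ is admissible, they are also equivalent to
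\begin{itemize}
\item[(iii)] $H$ is Hamiltonian.
\end{itemize}
\end{theorem}

\begin{proof}
The form with kernel $H+H^\dagger$ takes the value $\langle f,g\rangle+\langle g,f\rangle$. By \eqref{eq:jac}, statement (i) says that this form and $T(P)$ vanish on all densities. This is equivalent to (ii) by Lemma \ref{lem:kernel} with $I_k=X$.

Now let $H$ be admissible. The symmetric part and the Jacobiator of \eqref{eq:dbr} then satisfy condition (a) of Lemma \ref{lem:cutoff}. Summing them over the relative shifts and integrating, we get the symmetric part and the Jacobiator of \eqref{eq:fbr}. Thus (i) implies (iii). Conversely, assume (iii). Lemma \ref{lem:cutoff} with $r=2$ shows that \eqref{eq:dbr} is skewsymmetric. Its Jacobiator is then given by \eqref{eq:jac} and satisfies (b), so it vanishes by the same lemma with $r=3$.
\end{proof}

\begin{theorem}\label{thm:local}
A local difference operator is Hamiltonian if and only if it is Poisson, that is, if and only if it defines a double multiplicative PVA. In particular, local Hamiltonian operators are skewsymmetric.
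\end{theorem}

\begin{proof}
Let $H$ be local and Hamiltonian. Let $\omega$ be the form with kernel $H+H^\dagger$, or the polarisation of $T(P)$. By Theorem \ref{thm:main} it vanishes on densities. By locality, the distances between the sites of $x_1,\dots,x_r$ are bounded over all the types that occur in $\omega$.

Fix a type. Choose letters $z_1,\dots,z_r$ far from each other, from the $x_k$, and from the letters in the words of this type. Only this type contributes to the value of $\omega$ on $f_k=\tr(x_kz_k)$, and that value is obtained by writing the new letter $z_k$ in place of $\xi^k_{x_k}$. Hence the component of this type is zero, and so $\omega=0$.

The converse follows from Theorem \ref{thm:main}. The correspondence between local Poisson operators and double multiplicative PVAs is proved in \cite[Section 3.3]{CW22}.
\end{proof}

Thus quasi-Poisson brackets, and the non-skewsymmetric brackets of Arthamonov \cite{Ar17}, have no local analogue on the lattice.

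\section{Rational Hamiltonian operators}\label{sec:rational}

\subsection{A normal form}

\begin{definition}
An operator is \emph{rational} if it is a linear combination of series $AB^{-1}C$, where $A,B,C$ are local matrices of compatible sizes and $B$ is inverted in the Laurent series in $\cS$, or in $\cS^{-1}$, over $\cE$. An operator is \emph{bounded} if the heights of the words in its coefficients are bounded.
\end{definition}

Rational operators are bounded. To see this, suppose that $B$ is inverted in the series in $\cS$. Truncating $B^{-1}$ gives a local $B'$ with $B'B=1-K$, where $K$ is local and contains only positive powers of $\cS$. Then $AB^{-1}C=\sum_jAK^jB'C$. A word in the $j$-th term is a product of three words from shifts of $A,B',C$ and of $j$ words from shifts of $K$ by pairwise distinct amounts. The number of occurrences of any one letter is therefore bounded.

Let $\bc$ be the row $(\mc_{u^1},\dots,\mc_{u^\ell})$. We expand $(\cS-1)^{-1}\bc$ and its formal adjoint in nonpositive powers of $\cS$:
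\[
\cJ=\sum_{p<0}\cS^p\,\bc,\qquad \cJ^*=\bc^{T}\sum_{p\le0}\cS^p .
\]
Given a local operator $L$, a row $a$ and a column $b$ over $\cE$, and $N\in\cE$, consider
\begin{equation}\label{eq:normal}
L+b\,\cJ+\cJ^*a+\cJ^*N\cJ .
\end{equation}
This operator is rational; for the last term one takes a triangular $2\times2$ matrix $B$.

Put $\rho_n(f)=\sum[x,\dev_xf]$, where the sum is over the letters with site less than $n$. By \eqref{eq:gauge}, $\rho_n(f)=0$ for large $|n|$. Write $b_x=\cS^m(b_i)$ for $x=u^i_m$, and similarly for $a_y$. Using \eqref{eq:gauge} again, the bracket of \eqref{eq:normal} is that of $L$ plus
\begin{equation}\label{eq:normalbr}
\sum_x\tr\big(\dev_xf\,b_x(\rho_m(g))\big)+\sum_y\tr\big(\rho_n(f)\,a_y(\dev_yg)\big)+\sum_k\tr\big(\rho_k(f)\,(\cS^kN)(\rho_k(g))\big).
\end{equation}
In particular, \eqref{eq:normal} is admissible.

\begin{proposition}\label{prop:normal}
Let $H$ be bounded and admissible. Then there is $R$ such that, on each of the half-planes $m-n\ge R$ and $m-n\le-R$,
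\begin{equation}\label{eq:tail}
H_{xy}=\mc_xa_y+b_x\mc_y+\mc_x(Z_m-Z_n)\mc_y,\qquad Z_k-Z_{k-1}=\cS^kN,
\end{equation}
with $a,b,N$ depending on the half-plane. Moreover, $H$ is equivalent to an operator \eqref{eq:normal}.
\end{proposition}

\begin{proof}
Call a representation $H_{xy}=\mc_xA_y+B_x\mc_y$ on a set of pairs $(x,y)$ a \emph{splitting}. Let $I_1$ consist of the letters with sites $0$ and $1$, and take $I_2=\cS^pI_1$, $t_1=u^1_0$, $t_2=u^1_p$. Since $H$ is bounded, Lemma \ref{lem:kernel} requires only a fixed finite set of densities and their shifts by $p$. By admissibility their brackets vanish for $|p|\ge R$, for some $R\ge2$. Thus $H$ splits on every $2\times2$ block of sites contained in either half-plane.

We next compare splittings. For $x\neq y$, left multiplication by $\ml_x,\mr_x$ and right multiplication by $\ml_y,\mr_y$ define a free action of $\Z^4$ on the basis of $\cE$ given by pairs of words. So $\cE$ is a free module over the Laurent polynomials in four variables, and $\mc_x$, $\mc_y$ act as two coprime elements. Hence $\mc_xA+B\mc_y=0$ if and only if $A=-Z\mc_y$ and $B=\mc_xZ$, and either equation determines $Z$. It follows that two splittings on a nonempty rectangle $I\times J$ with $I\cap J=\emptyset$ differ by
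\begin{equation}\label{eq:change}
A_y\mapsto A_y-Z\mc_y,\qquad B_x\mapsto B_x+\mc_xZ
\end{equation}
for a unique $Z$, independent of $x$ and $y$.

If two rectangles with splittings intersect, we can therefore adjust one splitting by \eqref{eq:change} so that all their common $A_y$ and $B_x$ agree. Doing this successively, we glue the blocks into strips of width two, the strips into quadrants, and the quadrants into the half-plane. The resulting splitting is again unique up to \eqref{eq:change}.

The shift of this splitting is another splitting. Hence there is $N\in\cE$ with
\[
A_{\cS y}=\cS(A_y)-\cS(N)\,\mc_{\cS y},\qquad B_{\cS x}=\cS(B_x)+\mc_{\cS x}\,\cS(N).
\]
Let $a,b$ be the values of $A,B$ at site $0$, and normalise $Z_0=0$. Then $Z_{k+1}=\cS(Z_k+N)$, and induction gives $A_y=a_y-Z_n\mc_y$ and $B_x=b_x+\mc_xZ_m$. This proves \eqref{eq:tail}.

The right-hand side of \eqref{eq:tail} makes sense for all $x,y$. It is the kernel of an operator with zero bracket, because it has the form \eqref{eq:split}. Let $G^\pm$ be the operators obtained from the half-planes $\pm(m-n)\ge R$. Then $H$ is equivalent to $H-G^-$. The kernel of $H-G^-$ is zero for $m-n\le-R$ and equals that of $G^+-G^-$ for $m-n\ge R$. So $H-G^-$ has the form \eqref{eq:normal}, with $a,b,N$ the differences of the two sets of data.
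\end{proof}

\subsection{The $\theta$ formalism with a nonlocal variable}

Nonlocal odd variables are used as a computational device in \cite{CW21,CW22}. By Proposition \ref{prop:normal}, one of them is enough. Adjoin to $\hat\cA$ a free variable $\rho$ of degree one, and put
\[
\cS\rho=\rho+e,\qquad \rho_n=\cS^n\rho .
\]
Let $\hat\cF_\rho$ be the quotient of this algebra by commutators and total differences.

Let $\Omega=\int\omega\in\hat\cF^r_\rho$. We evaluate $\omega$ on densities by polarisation, with $\rho_n\mapsto\rho_n(f)$. The finite sum $\sum_n(\cS^n\omega)(f_1,\dots,f_r)$ depends only on $\Omega$, and we call it the value of $\Omega$ on densities. It satisfies (a) and (b) of Lemma \ref{lem:cutoff}. Summing over the relative shifts and integrating gives the value of $\Omega$ on functionals. Equivalently, for $F=\int f$ one substitutes in $\omega$
\begin{equation}\label{eq:subst}
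\theta_{i,n}\mapsto\cS^n\frac{\delta F}{\delta u^i},\qquad \rho\mapsto\rho_F:=\sum_p\rho_0(\cS^pf),
\end{equation}
and integrates. Note that $(\cS-1)\rho_F=\sum_i[u^i,\delta F/\delta u^i]$.

To define the torsion in $\hat\cF_\rho$, we make the shift an inner automorphism. Let $\cB$ be the group algebra of the free group on $u^1,\dots,u^\ell,t$, and let $\hat\cB$ have the odd variables $\theta_1,\dots,\theta_\ell,\tau$. Give $t$ weight $1$, $\tau$ weight $-1$, and the other generators weight $0$. The part of $\hat\cB$ of weight zero is freely generated by
\[
(u^i_n)^{\pm1}=t^n(u^i)^{\pm1}t^{-n},\qquad\theta_{i,n}=t^n\theta_it^{-n},\qquad\rho_n=-t^n\tau\,t^{1-n},
\]
and $\cS$ is conjugation by $t$. The commutators of weight zero are spanned by the commutators and the total differences of this subalgebra. In particular, $\cF$ is the part of weight zero of $\cB/[\cB,\cB]$.

The gauge element of $\cB$ is
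\[
E_\cB=\sum_i[u^i,\theta_i]+[t,\tau]=e+\rho_0-\rho_1 .
\]
Hence $\hat\cF_\rho$ is the space of polyvectors of weight zero on $\cB$, modulo those of the form $\tr(E_\cB Y)$.

This identification respects the values on $\cF$. Indeed, the cyclic derivative of $F$ with respect to $u^i$ in $\cB$ is $\delta F/\delta u^i$. Identity \eqref{eq:gauge} for $\cB$ then shows that $\rho_F+(\dev_tF)t$ is shift invariant, and so it is a constant. Both summands vanish when all generators are set to $1$, the second because $F$ has weight zero. Thus $-(\dev_tF)t=\rho_F$, in agreement with \eqref{eq:subst}.

\begin{proposition}\label{prop:faithful}
Let $r\ge2$. An element $\Omega\in\hat\cF^r_\rho$ that vanishes on all local functionals, or on all densities, is zero.
\end{proposition}

\begin{proof}
The two assumptions are equivalent by Lemma \ref{lem:cutoff}. Suppose first that $\ell\ge r$. Apply Lemma \ref{lem:kernel} to a lift of $\Omega$ to $\cB$, with $t_k=u^k$. The densities \eqref{eq:test} have weight zero, so they are local functionals. Hence the lift has the form $\tr(E_\cB Y)$, and $\Omega=0$.

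In general, regard $\cA$ with the shift $\cS^r$ as a difference algebra with $r\ell$ components. Its nonlocal variable is the same $\rho$. If $\Omega=\int\omega$, then $\omega'=\sum_{n=0}^{r-1}\cS^n\omega$ defines an $r$-vector for the new shift with the same values on densities. By the first case, $\omega'$ lies in the image of $\cS^r-1$. Therefore $r\Omega=\int\omega'=0$.
\end{proof}

For $P\in\hat\cF^2_\rho$, let $\tilde P$ be a lift to $\cB$ of weight zero, and let $T_\rho(P)\in\hat\cF^3_\rho$ be the class of
\[
T(\tilde P)=\tr\Big(\sum_i\dev_{\theta_i}\tilde P\,\dev_{u^i}\tilde P+\dev_\tau\tilde P\,\dev_t\tilde P\Big).
\]
By \eqref{eq:jac} for $\cB$, its value on functionals is the Jacobiator of the bracket $P(F,G)$. By Proposition \ref{prop:faithful}, it does not depend on the lift.

\begin{theorem}\label{thm:rational}
For a bracket on $\cF$ the following are equivalent:
\begin{itemize}
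\item[(i)] it is defined by a rational Hamiltonian operator;
\item[(ii)] it is defined by a bounded Hamiltonian operator;
\item[(iii)] it equals $P(F,G)$ for some $P\in\hat\cF^2_\rho$ with $T_\rho(P)=0$.
\end{itemize}
The bivector $P$ is unique. Thus these Hamiltonian structures are in one-to-one correspondence with the bivectors of weight zero on $\cB$, taken modulo $E_\cB$, whose torsion vanishes modulo $E_\cB$.
\end{theorem}

\begin{proof}
We have seen that (i) implies (ii). Assume (ii). By Proposition \ref{prop:normal} we may take the operator in the form \eqref{eq:normal}. Its bracket is skewsymmetric, and so it equals its own skewsymmetrisation. By \eqref{eq:normalbr}, it is the bracket of
\[
P=\frac12\int\tr\Big(\sum_{i,j}\theta_iL^{ij}\theta_j+\sum_i\big(\theta_i\,b_i(\rho)+\rho\,a_i(\theta_i)\big)+\rho\,N(\rho)\Big).
\]
Proposition \ref{prop:faithful} gives $T_\rho(P)=0$ for $r=3$, and the uniqueness of $P$ for $r=2$.

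Assume (iii). Any word of $P$ with exactly one $\rho$ can be shifted so that its $\theta$ has site $0$, at the cost of local terms. The value of $P$ on densities is then a local bracket plus an expression \eqref{eq:normalbr}. So it is the bracket of an operator \eqref{eq:normal}, which is Hamiltonian because $T_\rho(P)=0$.
\end{proof}

The condition $T_\rho(P)=0$ can be checked in finitely many steps, by decreasing degree in $\rho$. Indeed, up to terms of lower degree in $\rho$, the shift permutes the cyclic words in free orbits, with the single exception of $\tr\rho^3$.

\begin{example}\label{ex:double}
The last term of \eqref{eq:normal} cannot be omitted. Let $\ell=1$, and take $u$ and $tu^{-1}$ as free generators of $\cB$. The odd variable dual to $u$ becomes $\theta'=\theta+\tau tu^{-1}=\theta-\rho u^{-1}$. The linear bivector $\tr(u\theta'^2)$ has zero torsion, so
\[
P=\int\tr u\,(\theta-\rho u^{-1})^2
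\]
defines a Lie bracket on $\cF$. Its part quadratic in $\rho$ is the single word $\tr(\rho u^{-1}\rho)$, which cannot be removed by a total difference.
\end{example}

\section{Weakly nonlocal operators and quasi-Poisson structures}\label{sec:weak}

The expansion
\[
\cI=\frac12\Big(\sum_{p<0}\cS^p-\sum_{p\ge0}\cS^p\Big)
\]
of $(\cS-1)^{-1}$ satisfies $\cS\cI=\cI+1=-\cI^\dagger$, as the rational function does. It therefore turns formally skewsymmetric expressions into skewsymmetric series. We call $H$ \emph{weakly nonlocal} if
\[
H=L+\sum_\alpha\mu^\alpha\,\cI\,\nu^\alpha,
\]
with $L$ local and with finitely many columns $\mu^\alpha$ and rows $\nu^\alpha$ over $\cE$. Allowing shifts in $\mu^\alpha$ and $\nu^\alpha$ would only change $L$.

In this section we realise the nonlocal variable as the infinite sum $\rho=\cI e$. This is compatible with the shift and, by \eqref{eq:gauge}, with evaluation on densities. Given $w=\sum_iw^i(\theta_i)$ with $w^i\in\cE$, we put
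\[
w_n=\cS^nw,\qquad W=\sum_nw_n,\qquad\sigma_n=\cS^n\cI w .
\]
Exchanging the order of summation gives
\begin{equation}\label{eq:parts}
\sum_n\tr(w_n\rho_n)=\sum_n\tr(e_n\sigma_{n+1}).
\end{equation}

\begin{lemma}\label{lem:weakadm}
A skewsymmetric weakly nonlocal operator is admissible if and only if its bivector has the form
\begin{equation}\label{eq:weakP}
P=\sum_n\cS^n\tr(q+w\rho),
\end{equation}
with $q\in\hat\cA$ of degree two and $w$ as above.
\end{lemma}

\begin{proof}
The bracket of \eqref{eq:weakP} is a local one plus an expression \eqref{eq:normalbr}, so it is admissible. Conversely, if $H$ is admissible, \eqref{eq:tail} gives, for large $m-n$,
\begin{equation}\label{eq:weaktail}
\mc_x\Big(\sum_{n<k\le m}\cS^kN\Big)\mc_y=\frac12\sum_\alpha\mu^\alpha_x\nu^\alpha_y-\mc_xa_y-b_x\mc_y .
\end{equation}
A total difference in $N$ can be absorbed into $a$ and $b$. We may thus assume that $N$ contains at most one pair of words from each orbit of $\cS$.

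If $N$ is not a constant, the sum on the left contains a letter $z$ whose site is far from both $m$ and $n$. Multiplication by $\mc_x$ and $\mc_y$ is injective, and it neither creates nor removes $z$. But $z$ does not occur on the right. So $N$ is a constant. The left-hand side is then $(m-n)N\mc_x\mc_y$, while the numerical coefficients on the right are bounded. Hence $N=0$.

For large $m-n$, the map $\mu\otimes\nu\mapsto\cS^m(\mu)\cS^n(\nu)$ is injective on any fixed finite-dimensional subspace of $\cE\otimes\cE$. So \eqref{eq:weaktail} gives $H=L+2\bc^T\cI a+2b\,\cI\bc$. By \eqref{eq:parts}, the bivector has the form \eqref{eq:weakP} with $w^i=b_i^\dagger-a_i$.
\end{proof}

In particular, the structure in Example \ref{ex:double} is not defined by a skewsymmetric weakly nonlocal operator.

Let $U_x$ and $V_x$ be the derivatives of \eqref{eq:weakP} with respect to $x$ and $\theta_x$, computed with $\rho_n$ held fixed in the $n$-th term. They are finite expressions, at most linear in $\rho$. The following formula is proved in Appendix \ref{app:torsion}.

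\begin{lemma}\label{lem:torsion}
The torsion of \eqref{eq:weakP} is
\begin{equation}\label{eq:omega}
T(P)=\frac14\tr(EW^2)+\sum_n\cS^n\omega,\qquad
\omega=\tr\Big(\sum_iV_{u^i}U_{u^i}+w^2\rho-w\eta\Big).
\end{equation}
Here $\eta$ is a finite expression of degree two, at most linear in $\rho$. It is zero if $q$ and $w$ involve only site $0$.
\end{lemma}

\begin{theorem}\label{thm:weak}
A skewsymmetric weakly nonlocal operator is Hamiltonian if and only if its bivector has the form \eqref{eq:weakP} and
\begin{equation}\label{eq:qP}
T(P)=\frac14\tr(EW^2)+\kappa\tr E^3\qquad\text{for some }\kappa\in\R .
\end{equation}
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{lem:weakadm} and Theorem \ref{thm:main}. Conversely, let $H$ be Hamiltonian. By the same two results, $P$ has the form \eqref{eq:weakP} and $T(P)$ vanishes on densities. Then $\sum_n\cS^n\omega$ vanishes on densities too, by \eqref{eq:omega}. Proposition \ref{prop:faithful} gives $\omega=(\cS-1)\phi$ for a finite expression $\phi$ in the letters, $\theta$ and $\rho$.

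Since $\omega$ is at most quadratic in $\rho$, the part of $\phi$ cubic in $\rho$ is invariant under the shift of the letters. It therefore equals $4\kappa\tr\rho^3$ for some $\kappa$. Every other word of $\phi$ contains a variable $\theta_x$, and its shifts tend to zero coefficientwise. As $n\to\pm\infty$ we have $\rho_n\to\pm\frac12E$. Hence
\[
\sum_n\cS^n\omega=\lim_{n\to\infty}(\cS^n\phi-\cS^{-n}\phi)=\kappa\tr E^3 .\qedhere
\]
\end{proof}

Van den Bergh's quasi-Poisson condition says, up to normalisation, that $T(P)$ is a nonzero multiple of $\tr E^3$. The weaker conditions $[[P,P],f]=0$ and $[[[P,P],f],g]=0$ are proposed in \cite{CW22}. For densities $f,g$ they say that the forms $T(P)(f,\cdot,\cdot)$ and $T(P)(f,g,\cdot)$ vanish.

\begin{corollary}\label{cor:three}
For a Hamiltonian operator as in Theorem \ref{thm:weak}, exactly one of the following holds.
\begin{itemize}
\item[(a)] $w=0$. The operator is local and Poisson.
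\item[(b)] $w=\gamma e$ with $\gamma\in\R\setminus\{0\}$. Then $T(P)=\frac{\gamma^2}{3}\tr E^3\ne0$, and $T(P)(f,\cdot,\cdot)=0$ for all $f$.
\item[(c)] $w\notin\R e$. Then $T(P)(f,g,\cdot)\neq0$ for some densities $f,g$.
\end{itemize}
\end{corollary}

\begin{proof}
Case (a) is Theorem \ref{thm:local}.

In case (b), we have $V_x=\gamma[\rho,x]$ and $U_x=\gamma[\rho,\theta_x]$ at site $0$, up to local terms. By \eqref{eq:square}, the part of $\omega$ quadratic in $\rho$ is $\gamma^2\tr(\rho^2e)$. That of $4\kappa(\cS-1)\tr\rho^3$ is $12\kappa\tr(\rho^2e)$. Their difference must be a total difference for the shift that fixes $\rho$. The words of $\tr(\rho^2e)$ lie in distinct free orbits, so $\kappa=\gamma^2/12$. Now \eqref{eq:qP} gives the value of $T(P)$, and \eqref{eq:gauge} gives the last claim.

In case (c), write $W=\sum_xw_x(\theta_x)$ and $W(f)=\sum_xw_x(\dev_xf)\in\cA$. We claim that some $W(f)$ is not a constant. Take $f=\tr(xyz)$ with three mutually distant letters. Then
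\[
W(f)=w_x(yz)+w_y(zx)+w_z(xy)
\]
has no constant term. Suppose that it vanishes for all such triples. A word $a\,yz\,b$ of the first summand can cancel only if $(a,b)$ is $(x,1)$ or $(1,x)$. Hence $w^i=\alpha_i\ml_{u^i}+\beta_i\mr_{u^i}$ with real $\alpha_i,\beta_i$. The coefficient of $xyz$ gives $\alpha_i+\beta_j=0$ for all $i,j$. So $w\in\R e$, a contradiction.

Choose $f$ with $W(f)$ not constant, and put $g=\cS^pf$ with $p$ large. Then $h=[W(f),W(g)]$ is not a constant, so it does not commute with distant letters. By \eqref{eq:qP}, $T(P)(f,g,\cdot)=\frac14\sum_x\tr([h,x]\,\xi^3_x)\ne0$.
\end{proof}

\section{The torsion of some integrable nonabelian lattices}\label{sec:examples}

We now show that cases (b) and (c) occur among the operators of \cite[Section 6.2]{CW22}, with $(\cS-1)^{-1}$ expanded as $\cI$. In two components we write $u,v$ for the fields and $\theta,\zeta$ for the odd variables.

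Most of these bivectors are infinite versions of those attached to ribbon graphs \cite{FR99,MT14}, or obtained by fusion \cite{AKM02,VdB08}. Distribute all the elements $x\theta_x$ and $-\theta_xx$ among finitely many ordered sequences, which we call \emph{chains}. For a chain $z=(z_k)$ put
\[
\Pi(z)=\sum_{k>j}\tr(z_kz_j),\qquad Z=\sum_kz_k,\qquad s_k=\frac12\Big(\sum_{j<k}z_j-\sum_{j\ge k}z_j\Big),
\]
so that $\delta\Pi(z)=\sum_k\tr(\delta z_k\,(2s_k+z_k))$.

Let $P=\sum_z\pm\Pi(z)$, and write $\delta P=\sum_x\tr(\delta(x\theta_x)\,\alpha_x+\delta(\theta_xx)\,\beta_x)$. Then
\begin{equation}\label{eq:chainder}
\dev_{\theta_x}P=\alpha_xx+x\beta_x,\qquad\dev_xP=\theta_x\alpha_x-\beta_x\theta_x,
\end{equation}
and $T(P)=\sum_x\tr(x\theta_x\alpha_x^2-\theta_xx\beta_x^2)$. This is the sum, over all chains and all $k$, of
\[
\tr\big(z_k(2s_k+z_k)^2\big)=\tfrac43\tr(s_{k+1}^3-s_k^3)-\tfrac13\tr z_k^3 .
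\]
The first terms telescope. The last ones cancel in pairs, since $\tr(x\theta_x)^3=\tr(\theta_xx)^3$. Hence
\begin{equation}\label{eq:chain}
T(P)=\frac13\sum_z\tr Z^3 .
\end{equation}

\subsection{Nonabelian Volterra and Narita--Itoh--Bogoyavlensky lattices}

Fix $p\ge1$, and let $P=-\frac12\Pi(z)$ for the single chain made of the consecutive pairs $(-\theta_{n+p}u_{n+p},\,u_n\theta_n)$, $n\in\Z$. Then
\[
\alpha_u=-\rho+\sum_{j=0}^p\theta_ju_j-\tfrac12u\theta,\qquad
\beta_u=\rho-\sum_{j=1}^pu_{-j}\theta_{-j}-\tfrac12\theta u .
\]
By \eqref{eq:chainder}, the operator is
\[
H=\sum_{j=1}^p(\mr_u\cS^j\mr_u-\ml_u\cS^{-j}\ml_u)-\mr_u\mc_u+\mc_u\,\cI\,\mc_u .
\]
This is the Narita--Itoh--Bogoyavlensky operator, and the Volterra one for $p=1$. Formula \eqref{eq:chain} gives $T(P)=\frac1{12}\tr E^3$. So $H$ is Hamiltonian and falls under case (b), with $\gamma=-\frac12$.

\subsection{Nonabelian Ablowitz--Ladik and Chen--Lee--Liu lattices}

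Let $z'$ consist of the pairs $(-\zeta_nv_n,\,u_n\theta_n)$ and $z''$ of the pairs $(-\theta_nu_n,\,v_n\zeta_n)$. For $\varepsilon\in\R$ put
\[
P=\Pi(z')-\Pi(z'')+\varepsilon\sum_n\tr(\theta_n\zeta_n).
\]
It has the form \eqref{eq:weakP} with $w=u\theta+\theta u-v\zeta-\zeta v$. With $A=\cI(u\theta-\zeta v)$ and $B=\cI(v\zeta-\theta u)$, the two chains give
\[
\alpha_u=2A-2\zeta v+u\theta,\quad\beta_u=2B-\theta u,\quad
\alpha_v=-2B+2\theta u-v\zeta,\quad\beta_v=-2A+\zeta v .
\]
Therefore
\[
\dev_\theta P=2(Au+uB-\zeta vu)+\varepsilon\zeta,\qquad
\dev_\zeta P=-2(vA+Bv-\theta uv)-\varepsilon\theta .
\]
This is the operator $H_\varepsilon$ of \cite{CW22}, which gives the structures of the two lattices for $\varepsilon=\pm2$, up to sign. The coefficient of $\varepsilon$ in $T(P)$ is the sum of the shifts of
\[
\tr(\zeta\,\dev_uP-\theta\,\dev_vP)=\tr\big(\zeta\theta(u\theta-\zeta v)-\theta\zeta(\theta u-v\zeta)\big)=0 .
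\]
The sums of the two chains are $\frac12(E\pm W)$, so \eqref{eq:chain} gives
\[
T(P)=\tfrac14\tr(EW^2)+\tfrac1{12}\tr E^3 .
\]
These operators are Hamiltonian and fall under case (c).

\subsection{Nonabelian Kaup lattice}

Take $q=u\theta^2-v\zeta^2+\theta u\zeta+\theta\zeta v$ and $w=\zeta-\theta$. With $h=\theta u+\zeta v$ we find
\[
V_u=uw+h-\rho,\quad V_v=vw-h+\rho,\quad U_u=-w\theta,\quad U_v=-w\zeta .
\]
By \eqref{eq:fullder}, $\dev_\theta P=\zeta(u+v)-\rho+[\sigma,u]$ and $\dev_\zeta P=-\theta(u+v)+\rho+[\sigma,v]$, which is the Kaup operator of \cite{CW22}. Formula \eqref{eq:omega} gives
\[
\omega=\tr\big((h-\rho)w^2-hw^2+w^2\rho\big)=0 .
\]
Hence $T(P)=\frac14\tr(EW^2)$, and we are again in case (c).

\subsection{A lattice version of the Kontsevich structure}

Let $q$ involve only site $0$, and let $w=\gamma e$. By \eqref{eq:omega}, \eqref{eq:square} and the graded form of \eqref{eq:gauge},
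\[
\omega=T(\tr q)+\gamma^2\tr(\rho^2e+e^2\rho)=T(\tr q)-\frac{\gamma^2}3\tr e^3+\frac{\gamma^2}3(\cS-1)\tr\rho^3 .
\]
A local trivector that vanishes on densities is zero, by the proof of Theorem \ref{thm:local}. So the operator is Hamiltonian if and only if $T(\tr q)=\frac{\gamma^2}3\tr e^3$.

The bivector of the Kontsevich system \cite[Section 5]{CW22} is $\tr q=\Pi(z)$ for the finite chain $(u\theta,-\zeta v,-\theta u,v\zeta)$, and so $T(\tr q)=\frac13\tr e^3$. Its operator is Hamiltonian for ODEs but not on the lattice. It becomes Hamiltonian on the lattice precisely for $\gamma=\pm1$.

\section{Discussion and further work}

The answer to the question of \cite{CW22} depends on locality. For local operators, the Hamiltonian and Poisson properties coincide. A skewsymmetric weakly nonlocal Hamiltonian operator that is not local is never Poisson as a bilateral series, and \eqref{eq:qP} describes the defect exactly. This does not contradict the computations of \cite{CW21,CW22} with nonlocal variables. There a total difference such as $(\cS-1)\tr\rho^3$ is discarded, whereas its sum over the lattice is $\frac14\tr E^3$. Theorem \ref{thm:rational} shows that working modulo total differences in $\theta$ and $\rho$ gives a condition that is both necessary and sufficient.

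The criterion of Theorem \ref{thm:main} needs no assumption on the coefficients. The finite description in Theorem \ref{thm:rational} assumes boundedness, which is used only to find a uniform $R$ in Proposition \ref{prop:normal}. We have not determined whether every Hamiltonian operator is equivalent to a bounded one. It would also be interesting to obtain the analogue of Theorem \ref{thm:weak} for nonabelian PDEs, where Lemma \ref{lem:cutoff} needs a substitute.

\appendix

\section{Proof of Lemma \ref{lem:kernel}}\label{app:kernel}

We call $\xi^k_{t_k}$ a \emph{pivot} variable. A word is \emph{normal} if no pivot $\xi^k_{t_k}$ is immediately followed by $t_k^{\pm1}$.

\emph{Step 1: every form is a gauge form plus a combination of normal words.} Put $t=t_k$, $\xi=\xi^k_t$ and $e'=\sum_{x\in I_k\setminus\{t\}}[x,\xi^k_x]$. Then $\xi t=t\xi+e'-E^k$. So, for $i\in\Z$, the difference $\xi t^i-t^i\xi$ is a finite sum of terms $\pm t^a(e'-E^k)t^b$ with $|a|,|b|\le|i|$.

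We use this relation to move the power of $t_k$ that follows a pivot to its left. Since the $t_k$ are distinct, the move does not spoil normality at the preceding variable. After at most $r$ moves, a word becomes a normal word, plus a gauge form, plus words with fewer pivots. We repeat the process at most $r$ times.

A given type receives contributions only from the finitely many types obtained from it by replacing some entries $x_k$ by $t_k$. The procedure therefore applies to infinite forms. Each move raises a bound $d$ on the heights to at most $2d+1$. So if the original heights are at most $d$, the final ones are bounded in terms of $r$ and $d$.

\emph{Step 2: a nonzero combination $\omega$ of normal words does not vanish on all the densities \eqref{eq:test}.} Among the types occurring in $\omega$, choose one, $(x_1,\dots,x_r)$, with the largest number of pivots. Let $D$ bound the heights of its words, and take any $M>4D+8$. Let $f_k$ be the first density in \eqref{eq:test} if $x_k=t_k$, and the second one with $x=x_k$ otherwise.

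The density $f_k$ involves only $x_k$ and $t_k$. By maximality, only the chosen type contributes to the value of $\omega$. This value is obtained by replacing $\xi^k_{x_k}$ with $(M+1)t_k^M$ if $x_k=t_k$, and otherwise with
\begin{equation}\label{eq:twoterms}
t_k^M\,x_k^{-1}\,t_k^{2M}-x_k^{-1}\,t_k^{2M}\,x_k\,t_k^M\,x_k^{-1}.
\end{equation}

Expand the result, and consider one of the cyclic words obtained. Let $k'$ be the index following $k$ in its cyclic order. Between the last displayed power of $t_k$ and the first displayed power of $t_{k'}$ lies a group element of height at most $D+2$. As $t_k\ne t_{k'}$, it has a unique reduced expression $t_k^i\,h\,t_{k'}^j$ in which $h$ does not begin with $t_k^{\pm1}$ and does not end with $t_{k'}^{\pm1}$.

Absorbing $t_k^i$ and $t_{k'}^j$ into the displayed powers gives a cyclically reduced word. The displayed exponents change by at most $2D+4$, and all other exponents are at most $D+2$ in absolute value. By the choice of $M$, we can recognise the displayed powers in the reduced word, and tell those close to $M$ from those close to $2M$.

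If $x_k\ne t_k$, the two displayed powers of $t_k$ are consecutive among all the displayed powers. Their order is well defined because $r\ge2$. It tells us which term of \eqref{eq:twoterms} was used. So the words in which the first term was always used cannot cancel against the others.

Each of these words determines the cyclic order of the indices, all the elements $h$, and all the exponents $i$ and $j$. Indeed, the only possible ambiguity is at a pivot, where just the sum of the two adjacent exponents is visible, and there the right one is zero by normality. Distinct normal words thus give distinct cyclic words, and the value of $\omega$ is nonzero.

Gauge forms vanish on the densities \eqref{eq:test}, so the two steps prove both assertions of the lemma.\qed

\section{The torsion of a weakly nonlocal bivector}\label{app:torsion}

We prove Lemma \ref{lem:torsion}. Cyclic permutations of words of degree three produce no signs. For $\sigma,V$ of degree one and $U$ of degree two, expanding the product therefore gives
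\begin{equation}\label{eq:square}
\tr\big((V+[\sigma,x])(U+[\sigma,\theta_x])\big)=\tr\big(VU+\sigma([x,U]+[\theta_x,V])+\sigma^2[x,\theta_x]\big).
\end{equation}
As in \eqref{eq:parts}, the variation of the $\rho_n$ in \eqref{eq:weakP} contributes $\sum_n\tr(\delta e_n\,\sigma_{n+1})$. Hence, for a letter $x$ with site $n$,
\begin{equation}\label{eq:fullder}
\dev_{\theta_x}P=V_x+[\sigma_{n+1},x],\qquad\dev_xP=U_x+[\sigma_{n+1},\theta_x].
\end{equation}
Let $G_n$ be the sum of $[x,U_x]+[\theta_x,V_x]$ over the letters with site $n$. By \eqref{eq:square},
\begin{equation}\label{eq:T1}
T(P)=\sum_x\tr(V_xU_x)+\sum_n\tr\big(\sigma_{n+1}G_n+\sigma_{n+1}^2e_n\big).
\end{equation}

To compute $G_n$, let $\psi=\tr(q+w\rho)$, with $\rho$ an independent variable. Let $g_k$ be the sum of $[x,\dev_x\psi]+[\theta_x,\dev_{\theta_x}\psi]$ over the letters with site $k$. Since $\dev_\rho\psi=-w$, the graded form of \eqref{eq:gauge} reads $\sum_kg_k=[\rho,w]$. On the other hand, $G_0=\sum_k\cS^{-k}g_k$. Therefore
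\[
G_n=[\rho_n,w_n]+\eta_{n+1}-\eta_n,\qquad \eta=\sum_k\frac{\cS^{-k}-1}{\cS-1}\,g_k,\qquad\eta_n=\cS^n\eta .
\]
The fractions are Laurent polynomials in $\cS$, so $\eta$ has the stated properties. Every word of $\eta$ contains a variable $\theta_x$, and so summation by parts has no boundary term:
\begin{equation}\label{eq:T2}
\sum_n\tr\big(\sigma_{n+1}(\eta_{n+1}-\eta_n)\big)=-\sum_n\tr(w_n\eta_n).
\end{equation}
Finally, $\sigma_n=\sigma_{n+1}-w_n$ and $\rho_{n+1}=\rho_n+e_n$ give
\begin{equation}\label{eq:T3}
\tr\big(\sigma_{n+1}[\rho_n,w_n]+\sigma_{n+1}^2e_n\big)=\tr\big(\sigma_{n+1}^2\rho_{n+1}-\sigma_n^2\rho_n\big)+\tr(w_n^2\rho_n).
\end{equation}
As $n\to\pm\infty$, we have $\sigma_n\to\pm\frac12W$ and $\rho_n\to\pm\frac12E$. So the first term on the right of \eqref{eq:T3} sums to $\frac14\tr(EW^2)$. Substituting \eqref{eq:T2} and \eqref{eq:T3} into \eqref{eq:T1} gives \eqref{eq:omega}.\qed

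\begin{thebibliography}{99}

\bibitem{AKKN18} A.~Alekseev, N.~Kawazumi, Y.~Kuno, F.~Naef, \emph{The Goldman--Turaev Lie bialgebra in genus zero and the Kashiwara--Vergne problem}, Adv. Math. 326 (2018).

\bibitem{AKM02} A.~Alekseev, Y.~Kosmann-Schwarzbach, E.~Meinrenken, \emph{Quasi-Poisson manifolds}, Canad. J. Math. 54 (2002).

\bibitem{Ar17} S.~Arthamonov, \emph{Modified double Poisson brackets}, J. Algebra 492 (2017).

\bibitem{CW21} M.~Casati, J.~P.~Wang, \emph{Recursion and Hamiltonian operators for integrable nonabelian difference equations}, Nonlinearity 34 (2021); arXiv:1910.06807.

\bibitem{CW22} M.~Casati, J.~P.~Wang, \emph{Hamiltonian structures for integrable nonabelian difference equations}, Comm. Math. Phys. 392 (2022); arXiv:2101.06191.

\bibitem{DSK12} A.~De~Sole, V.~G.~Kac, \emph{Non-local Hamiltonian structures and applications to the theory of integrable systems I}, arXiv:1210.1688.

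\bibitem{DSKV15} A.~De~Sole, V.~G.~Kac, D.~Valeri, \emph{Double Poisson vertex algebras and non-commutative Hamiltonian equations}, Adv. Math. 281 (2015).

\bibitem{FV23} M.~Fairon, D.~Valeri, \emph{Double multiplicative Poisson vertex algebras}, Int. Math. Res. Not. (2023); arXiv:2110.03418.

\bibitem{FR99} V.~V.~Fock, A.~A.~Rosly, \emph{Poisson structure on moduli of flat connections on Riemann surfaces and the $r$-matrix}, Amer. Math. Soc. Transl. Ser. 2, 191 (1999).

\bibitem{Kup00} B.~A.~Kupershmidt, \emph{KP or mKP: Noncommutative Mathematics of Lagrangian, Hamiltonian, and Integrable Systems}, Amer. Math. Soc., 2000.

\bibitem{Li26} Z.~Li, \emph{Additive-multiplicative double Poisson vertex algebras}, arXiv:2612.18068.

\bibitem{MT14} G.~Massuyeau, V.~Turaev, \emph{Quasi-Poisson structures on representation spaces of surfaces}, Int. Math. Res. Not. (2014).

\bibitem{MS00} A.~V.~Mikhailov, V.~V.~Sokolov, \emph{Integrable ODEs on associative algebras}, Comm. Math. Phys. 211 (2000).

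\bibitem{OS98} P.~J.~Olver, V.~V.~Sokolov, \emph{Integrable evolution equations on associative algebras}, Comm. Math. Phys. 193 (1998).

\bibitem{VdB08} M.~Van~den~Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. 360 (2008).

\end{thebibliography}

\end{document}
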